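\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{\indent Theorem}[section]
\newtheorem{lem}[thm]{\indent Lemma}
\newtheorem{prop}[thm]{\indent Proposition}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}

\begin{document}

\title{\bf A short proof of the sharp bounds\\ for cyclotomic binary forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Phi_n(X,Y)$ be the cyclotomic binary form of index $n\ge3$. Fouvry, Levesque and Waldschmidt showed that the integer solutions of $\Phi_n(x,y)=m$ with $\max\{|x|,|y|\}\ge2$ satisfy $\varphi(n)\le(2/\log3)\log m$ and $\max\{|x|,|y|\}\le(2/\sqrt3)\,m^{1/\varphi(n)}$. We prove this in a few lines, through the stronger inequality $\Phi_n(x,y)\ge(x^2-|xy|+y^2)^{\varphi(n)/2}$. The proof applies the arithmetic--geometric mean inequality once to each linear factor. It does not use the factorization of $n$, and it involves no exceptional case and no numerical computation.
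\end{abstract}

\section{Introduction}

In his study of binary forms whose irreducible factors split over CM-fields, K.~Gy\H{o}ry \cite{G} bounded the solutions of the associated Thue equations without appealing to linear forms in logarithms. The basic examples are the {\it cyclotomic binary forms}
$$
\Phi_n(X,Y)=Y^{\varphi(n)}\phi_n(X/Y)\qquad(n\ge3),
$$
where $\phi_n\in\Z[X]$ is the monic polynomial whose roots are the $\varphi(n)$ primitive $n$-th roots of unity. For the equation $\Phi_n(x,y)=m$, Gy\H{o}ry's bound reads $\max\{|x|,|y|\}\le2m^{1/\varphi(n)}$, and this restricts $n$ as soon as $\max\{|x|,|y|\}\ge3$. Earlier, Nagell \cite{N} had obtained $\varphi(n)<(4\log m)/(3\log2)$ for coprime $x,y$ with $\max\{|x|,|y|\}\ge2$.

The best constants were found by Fouvry, Levesque and Waldschmidt. Our purpose is to give a simpler proof of their main theorem \cite[Theorem 1.1]{FLW}.

\begin{thm}\label{T1}
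If the integers $n\ge3$, $m\ge1$, $x$ and $y$ satisfy $\Phi_n(x,y)=m$ and $\max\{|x|,|y|\}\ge2$, then
$$
\varphi(n)\le\frac{2}{\log3}\log m
\quad\hbox{and}\quad
\max\{|x|,|y|\}\le\frac{2}{\sqrt3}\,m^{1/\varphi(n)}.
$$
\end{thm}

Both bounds are attained by $\Phi_3(1,-2)=3$.\footnote{A remark following the theorem in the arXiv version of \cite{FLW} asserts that $2/\sqrt3$ may be lowered to $2/\sqrt[4]{11}$ when $\varphi(n)\ge4$. That assertion fails for $\Phi_5(2,-3)=55$, where it would give $3\le\sqrt[4]{80}$. The theorem itself is not affected.}

The proof in \cite{FLW}, which is the only one we know, estimates $c_n=\inf_{t\in\R}\phi_n(t)$. It first reduces to an odd squarefree index $n=p_1\cdots p_r$ with least prime factor $p_1$. It then derives $\log c_n\ge-2^{r-2}\log p_1$ from the M\"obius product for $\phi_n$, and shows that $\varphi(n)>2^{r+1}\log p_1$ outside the cases $n=3,5,7,15$. These four cases are settled by computing $c_n$.

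We replace all of these steps by the single inequality
\begin{equation}\label{main}
\Phi_n(x,y)\ge\bigl(x^2-|xy|+y^2\bigr)^{\varphi(n)/2}
\qquad(n\ge3,\ x,y\in\R).
\end{equation}
It says that, at every real point, the least of the numbers $\Phi_n(x,y)^{1/\varphi(n)}$ occurs for $n=3$ or $n=6$. The only arithmetic fact behind it is that $\phi_n(1)$ and $\phi_n(-1)$ are nonzero integers. The proof of Theorem \ref{T1} consists of Lemma \ref{L} and the first paragraph of \S\ref{S3}, and it quotes no earlier work.

The ingredients have precedents. Comparing the norm of an element of a CM-field with the norms of its real and imaginary parts goes back to Gy\H{o}ry and Lov\'asz \cite{GL}. Multiplying an inequality with real exponents over all conjugates, and then using the values of the minimal polynomial at points such as $\pm1$, is the device of H\"ohn and Skoruppa's proof \cite{HS} of a theorem of Schinzel. Closest to our argument, Xie \cite[Lemma 2.3]{X} combines the identity
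$$
|a-b\zeta|^2=(a-b)^2+ab\,|1-\zeta|^2\qquad(|\zeta|=1)
$$
with $\phi_n(1)\ge1$ to bound $\Phi_n(a,b)$ from below in a dyadic box, discarding the first term on the right. We keep both terms and regard their sum as a weighted mean. This is what produces the sharp constant. We have not seen \eqref{main} stated elsewhere.

The other two theorems of \cite{FLW} can also be reached from \eqref{main}. We obtain \cite[Theorem 1.2]{FLW} in the following explicit form, without the machine verification used there.

\begin{thm}\label{T2}
Let $n\ge3$, $x$, $y$ be integers with $\max\{|x|,|y|\}\ge2$.

{\rm(i)} If $\Phi_n(x,y)<7^{\varphi(n)/2}$, then $\max\{|x|,|y|\}=2$.

{\rm(ii)} If $\Phi_n(x,y)\le2^{\theta\varphi(n)}$ with $0<\theta<1$, then
$$
\{|x|,|y|\}=\{1,2\},\qquad \varphi(n)<\frac{2}{1-\theta},\qquad n<\frac{8}{(1-\theta)^2}\cdotp
$$
\end{thm}

Next, let $A_N$ be the number of positive integers $m\le N$ of the form $\Phi_n(x,y)$ with $n\ge3$, $(x,y)\in\Z^2$ and $\max\{|x|,|y|\}\ge2$. The following is \cite[Theorem 1.3]{FLW}.

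\begin{thm}\label{T3}
There are real numbers $\alpha_h,\beta_h$ $(h\ge0)$, with $\alpha_0>0$ and $\beta_0>0$, such that for each integer $M\ge0$ and all $N\ge2$,
$$
A_N=\frac{N}{(\log N)^{1/2}}\left\{\sum_{h=0}^M\frac{1}{(\log N)^h}\left(\alpha_h-\frac{\beta_h}{(\log N)^{1/4}}\right)+O_M\left(\frac1{(\log N)^{M+1}}\right)\right\}.
$$
\end{thm}

We include a proof in \S\ref{S4} for completeness. It follows the plan of \cite{FLW} and rests, as theirs does, on the Selberg--Delange method. We claim no new idea for that analytic step.

\section{Positive definite binary forms}

We use the weighted arithmetic--geometric mean inequality for the two numbers $1$ and $u$, which expresses the concavity of the logarithm:
\begin{equation}\label{amgm}
1-w+wu\ge u^w\qquad(u>0,\ 0\le w\le1).
\end{equation}

\begin{lem}\label{L}
Let $f\in\Z[X]$ be monic of degree $d\ge1$, with all its roots on the unit circle and none of them real. Put $F(X,Y)=Y^df(X/Y)$. Then, for all real $x$ and $y$,
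$$
F(x,y)\ge\bigl(x^2-|xy|+y^2\bigr)^{d/2}\ge\left(\frac{\sqrt3}{2}\max\{|x|,|y|\}\right)^d.
$$
\end{lem}

\begin{proof}[\indent\sc Proof]
Assume $(x,y)\ne(0,0)$, choose $\varepsilon\in\{1,-1\}$ with $xy=\varepsilon|xy|$, and set
$$
Q=x^2-|xy|+y^2=(|x|-|y|)^2+|xy|>0,\qquad w=\frac{|xy|}{Q}\in[0,1].
$$
For a root $\zeta$ of $f$ we have $|\varepsilon-\zeta|^2=2-2\varepsilon\operatorname{Re}\zeta>0$. Hence, by \eqref{amgm},
\begin{align*}
|x-\zeta y|^2=x^2-2xy\operatorname{Re}\zeta+y^2
&=(|x|-|y|)^2+|xy|\,|\varepsilon-\zeta|^2\\
&=Q\,\bigl(1-w+w|\varepsilon-\zeta|^2\bigr)\ \ge\ Q\,|\varepsilon-\zeta|^{2w}.
\end{align*}
Multiply over the $d$ roots. Since $f(\varepsilon)$ is a nonzero integer, we get
$$
F(x,y)^2\ge Q^d\,|f(\varepsilon)|^{2w}\ge Q^d.
$$
The roots come in conjugate pairs, so $F(x,y)\ge0$, and the first inequality follows. The second holds because
\[
4Q=3x^2+(|x|-2|y|)^2=3y^2+(|y|-2|x|)^2.\qedhere
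\]
\end{proof}

For $n\ge3$ no primitive $n$-th root of unity is real, so the lemma applies to $f=\phi_n$ and gives \eqref{main}. It applies equally to any product of such polynomials. Taking $y=1$, one also recovers the bound $c_n\ge(\sqrt3/2)^{\varphi(n)}$ of \cite{FLW}.

\section{Proof of Theorems \ref{T1} and \ref{T2}}\label{S3}

\begin{proof}[\indent\sc Proof of Theorem \ref{T1}]
Lemma \ref{L} with $f=\phi_n$ gives
$$
m^{1/\varphi(n)}\ge\frac{\sqrt3}{2}\max\{|x|,|y|\}\ge\sqrt3.
$$
The first inequality is the required bound for $\max\{|x|,|y|\}$. Comparing the two ends and taking logarithms gives the bound for $\varphi(n)$.
\end{proof}

To pass from $\varphi(n)$ to $n$, note that $\varphi(p^e)^2=p^{2e-2}(p-1)^2\ge p^e$ for every prime power $p^e\ne2$. By multiplicativity,
\begin{equation}\label{totient}
n\le2\varphi(n)^2.
\end{equation}
In particular, each $m$ has only finitely many representations as in Theorem~\ref{T1}.

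\begin{proof}[\indent\sc Proof of Theorem \ref{T2}]
Write $d=\varphi(n)$ and $Q=x^2-|xy|+y^2$.

(i) If $\max\{|x|,|y|\}\ge3$, the integer $Q$ is at least $27/4$, hence at least $7$. Then \eqref{main} gives $\Phi_n(x,y)\ge7^{d/2}$.

(ii) By (i) we have $\max\{|x|,|y|\}=2$, and by \eqref{main} we have $Q<4$. This forces $\{|x|,|y|\}=\{1,2\}$. Since $|x-\zeta y|=|y-\zeta x|$ for $|\zeta|=1$, we may assume $|y|=2$. As $d$ is even, $\Phi_n(x,y)=2^d\phi_n(t)$ with $t=\pm1/2$.

We now use a classical estimate (see \cite[Theorem 4.2]{PR} for sharper ones). M\"obius inversion of $1-t^n=(1-t)\prod_{k\mid n,\,k>1}\phi_k(t)$ gives
$$
\phi_n(t)=\prod_{k\mid n}(1-t^k)^{\mu(n/k)}.
$$
Each of $1$, $1-t^k$ and $(1-t^k)^{-1}$ is at least $1-2^{-k}$, so
$$
\phi_n(t)\ge\prod_{k=1}^n(1-2^{-k})\ge\frac12\Bigl(1-\sum_{k=2}^n2^{-k}\Bigr)>\frac14\cdotp
$$
Thus $2^{d-2}<2^{\theta d}$, that is, $d<2/(1-\theta)$. The bound for $n$ follows from \eqref{totient}.
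\end{proof}

\section{Proof of Theorem \ref{T3}}\label{S4}

We need the following form of the Selberg--Delange theorem. It is the case $k=1$, $A=M+5/2$ of \cite[Theorem 1]{GK}.

\begin{prop}\label{SD}
Let $g$ be a multiplicative function with values in $[0,1]$, and let $0<z\le1$. Suppose that for every $A>0$,
$$
\sum_{p\le N}g(p)\log p=zN+O_A\bigl(N(\log N)^{-A}\bigr)\qquad(N\ge2).
$$
Then there are real numbers $\lambda_h$ $(h\ge0)$ such that, for each integer $M\ge0$ and all $N\ge2$,
$$
\sum_{m\le N}g(m)=N(\log N)^{z-1}\left\{\sum_{h=0}^M\frac{\lambda_h}{(\log N)^h}+O_{g,M}\left(\frac1{(\log N)^{M+1}}\right)\right\},
$$
where
$$
\lambda_0=\frac1{\Gamma(z)}\prod_p\Bigl(1-\frac1p\Bigr)^z\Bigl(1+\frac{g(p)}p+\frac{g(p^2)}{p^2}+\cdots\Bigr).
$$
\end{prop}

Here $\lambda_0>0$, because $\sum_p(g(p)-z)/p$ converges by partial summation.

\begin{proof}[\indent\sc Proof of Theorem \ref{T3}]
Consider first the triples $(n,x,y)$ with $\varphi(n)\ge4$, $\max\{|x|,|y|\}\ge2$ and $\Phi_n(x,y)\le N$. By Theorem \ref{T1} and \eqref{totient}, they satisfy $n=O((\log N)^2)$ and $x,y=O(N^{1/4})$. They therefore contribute $O(N^{1/2}(\log N)^2)$ to $A_N$.

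The remaining forms are $\Phi_3$, $\Phi_4$ and $\Phi_6(X,Y)=\Phi_3(X,-Y)$. For these, the condition $\max\{|x|,|y|\}\ge2$ affects only values $m\le3$. For $q=3,4$, let $g_q$ be the characteristic function of the positive integers in $\Phi_q(\Z^2)$, and put $g_{12}=g_3g_4$. Then
\begin{equation}\label{incl}
A_N=\sum_{m\le N}\bigl(g_3(m)+g_4(m)-g_{12}(m)\bigr)+O\bigl(N^{1/2}(\log N)^2\bigr).
\end{equation}

For $q=3,4$, it is classical that $g_q(m)=1$ exactly when every prime $p\equiv-1\bmod q$ occurs in $m$ to an even power (see \cite[Th\'eor\`eme 3, p.~267]{BC} and \cite[Theorem 366]{HW}). So for each $q\in\{3,4,12\}$ the function $g_q$ is multiplicative, and for a prime $p>3$ we have $g_q(p)=1$ exactly when $p\equiv1\bmod q$. The prime number theorem for arithmetic progressions \cite[Chapter 5]{IK} states that, for fixed $q$ and every $A>0$,
$$
\sum_{p\le N,\ p\equiv1\bmod q}\log p=\frac{N}{\varphi(q)}+O_{q,A}\bigl(N(\log N)^{-A}\bigr).
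$$
Hence Proposition \ref{SD} applies to $g_3$, $g_4$, $g_{12}$ with $z=\frac12,\frac12,\frac14$ respectively. Denote the resulting coefficients by $\lambda_h^{(q)}$. Inserting the three expansions in \eqref{incl} proves the theorem, with $\alpha_h=\lambda_h^{(3)}+\lambda_h^{(4)}$ and $\beta_h=\lambda_h^{(12)}$.
\end{proof}

\end{document}
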